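\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tu}{\tilde u}
\newcommand{\tTh}{\tilde\Theta}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\step}[2]{\smallskip{\bf Step #1.} {\it #2}}

\begin{document}

\title[Normal form for GBU and RBC]{Normal form and unfolding of gradient blow-up\\ and recovery of boundary condition for\\ the viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>2$, solutions of the Dirichlet problem for $u_t=u_{xx}+|u_x|^p$ can undergo gradient blow-up (GBU), lose their boundary condition, and recover it (RBC). Mizoguchi and Souplet determined the rates at which a given solution approaches such a transition. These rates are indexed by an integer $n\ge1$, and only $n=1$ is stable.

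In this paper we describe all neighboring solutions, on both sides of the transition. The boundary value and the boundary slope are combined into one continuous function $\Theta(t)$. Near a transition of index $n$, and uniformly for nearby initial data, $\Theta$ is a polynomial of degree $n$ times a factor close to $1$. Moreover, the coefficients of this polynomial are part of a system of local topological coordinates on the space of initial data. Thus every transition unfolds exactly like an $n$-fold root of a polynomial. We also prove that the data leading to index $n$ form a $C^1$ manifold of codimension $n-1$, we find the exact rates and profiles after the transition, and we show that every finite sequence of indices occurs.

The proofs use polynomial approximation at all scales, the positivity of a determinant of solutions, and Chebyshev's alternation theorem. They do not use braid groups.
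\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and background}

\subsection{The problem}
Let $p>2$, $0<R\le\infty$ and $\Omega=(0,R)$. We study
\begin{equation}\label{equ}
\left\{\begin{aligned}
u_t&=u_{xx}+|u_x|^p,&&x\in\Omega,\ t>0,\\
u&=0,&&x\in\partial\Omega,\ t>0,\\
u(x,0)&=u_0(x),&&x\in\Omega,
\end{aligned}\right.
\end{equation}
with initial data in the Banach space $X=\{u_0\in W^{1,\infty}(\Omega);\ u_0=0\hbox{ on }\partial\Omega\}$. The cone of nonnegative elements of $X$ is denoted by $\mathcal W$. The equation governs the value function of a stochastic exit time problem and is also a model of surface growth; see \cite{BD,QS}.

The classical solution stays bounded, but its derivative may become infinite at the boundary in finite time. This is \emph{gradient blow-up} (GBU). For $R<\infty$ there is a unique global continuation in the viscosity sense \cite{BD}, which is also the increasing limit of the solutions of truncated problems \cite[Theorem 3.2]{PS}. For $R=\infty$ we take this limit as the definition of $u$. The continuation is classical inside $\Omega$ and continuous up to the boundary. It may take positive boundary values for a while (\emph{loss of boundary condition}, LBC) and later return to zero (\emph{recovery of boundary condition}, RBC).

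We only discuss the endpoint $x=0$, the other one being symmetric. As in \cite{MS1}, we call $T>0$ a \emph{transition time} if $u(0,T)=0$ and $u_x(0,T)=\infty$. Put
\[
\beta=\frac1{p-1},\qquad \alpha=1+\beta,\qquad U(x)=\frac{\beta^\beta}{1-\beta}\,x^{1-\beta},\qquad U_a(x)=U(x+a)-U(a).
\]
The function $U$ is the singular steady state, and the $U_a$ with $a>0$ are regular steady states.

\subsection{Known results on GBU and RBC rates}
The GBU rate is at least $(T-t)^{-1/(p-2)}$, and this rate is attained by certain classes of solutions which increase in time near the boundary \cite{CG,GH,PS,AS}. The general one-dimensional case was settled by Mizoguchi and Souplet \cite{MS2}. Let $u_0\in\mathcal W$, let $T$ be a transition time, and let $n$ be the number of zeros of $u(\cdot,t)-U$ that reach $x=0$ as $t\to T_-$. They proved that, for some $\ell>0$,
\begin{equation}\label{MSrate}
u_x(0,t)\sim \ell\,(T-t)^{-\frac n{p-2}}\quad\hbox{(GBU)}\qquad\hbox{or}\qquad u(0,t)\sim \ell\,(T-t)^n\quad\hbox{(RBC)}
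\end{equation}
as $t\to T_-$, and they found the space-time profiles. They also showed that every $n$ occurs: for GBU with data in $\mathcal W$, and for RBC with data that are already singular. Their proof compares $u$ with special solutions by means of braid group theory.

\subsection{Known results on post GBU behavior and stability}
Rates as $t\to T_+$ are not treated in \cite{MS2}. Porretta and Souplet \cite{PS} obtained them for a class of symmetric solutions, with $n=1$. It is proved in \cite{MS1} that, on a bounded interval, there are finitely many transition times and every finite succession of classical and LBC phases occurs. The solutions built there lose at most two intersections with $U$ at each transition.

By \cite[Theorems 2.2 and 2.4]{MS2}, a transition time is continuous with respect to the data if and only if $n$ is odd, and the profile is stable if and only if $n=1$. The instability is detected by multiplying $u_0$ by a constant. This does not tell how many unstable directions there are, or into what an unstable singularity can break. For the semilinear heat equation, the generic one-dimensional blow-up pattern was identified in \cite{HV}, and stability of finite codimension is known for certain special blow-up solutions, see e.g.\ \cite{CRS}. Our purpose is to answer both questions for every solution of \eqref{equ}.

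\section{Main results: normal form and codimension of the transitions}

\subsection{Main theorems}
We combine the boundary value and the boundary slope by setting
\[
\Theta(t)=u(0,t)-\frac{u_x(0,t)^{2-p}}{p-2},\qquad a(t)=U^{-1}\bigl(\max(-\Theta(t),0)\bigr),
\]
with $\Theta(t)=-\infty$ if $u_x(0,t)\le0$. By Lemma~\ref{basic} below, $\Theta$ is continuous and at most one of its two terms is nonzero:
\begin{itemize}
\item where $\Theta<0$, the solution is classical at $x=0$, and $u_x(0,t)=U'(a(t))$ if $\Theta$ is finite;
\item where $\Theta>0$, the boundary condition is lost and $u(0,t)=\Theta(t)$;
\item the zeros of $\Theta$ are the transition times.
\end{itemize}
The objects associated with data $\tu_0$ are written $\tu,\tTh,\tilde a$. We denote by $\PP_n$ the real polynomials of degree at most $n$. Let
\[
P_n(x,t)=\sum_{i=0}^n\binom ni\frac{x^{2i}\,t^{n-i}}{4^i\,(1+\beta/2)_i},\qquad (c)_i=c(c+1)\cdots(c+i-1).
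\]
This is the polynomial solution with $P_n(0,t)=t^n$ of the equation linearized at $U$,
\begin{equation}\label{bessel}
h_t=h_{xx}+\frac\alpha x\,h_x .
\end{equation}
The function $P_n(\cdot,-1)$ is a multiple of the Laguerre polynomial $L_n^{(\beta/2)}(x^2/4)$, so it has $n$ simple positive zeros. It is also the $n$th eigenfunction used in \cite{MS2}, up to a constant factor.

Our first result continues the classification \eqref{MSrate} through the transition time.

\begin{thm}\label{thm1}
Let $u_0\in X$, $0<\delta<\beta^2/8$, and let $T$ be a transition time. There exist an integer $n\ge1$ and a real number $L\ne0$ such that, as $(x,t)\to(0,T)$, with $t-T$ of either sign,
\begin{align}
\Theta(t)&=L(t-T)^n+O\bigl(|t-T|^{n+\delta/2}\bigr),\label{rate}\\
u(x,t)&=U(x+a(t))+L\,P_n(x,t-T)+O\bigl((x^2+|t-T|)^{n+\delta/2}\bigr).\label{profile}
\end{align}
\end{thm}

We call $n$ the \emph{index} of the transition. For $u_0\in\mathcal W$ it is the integer in \eqref{MSrate}.

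\begin{rem}
The same $n$ and $L$ govern both sides of $T$. As $t\to T_+$, we have $u(0,t)\sim L(t-T)^n$ if $L>0$, and $u_x(0,t)\sim((p-2)|L|(t-T)^n)^{-1/(p-2)}$ if $L<0$. They can also be read from the final profile, since $u(x,T)-U(x)\sim Lx^{2n}/(4^n(1+\beta/2)_n)$.
\end{rem}

The next theorem is the main one. It classifies all solutions near a given one, at any finite number of transitions simultaneously.

\begin{thm}\label{thm2}
Let $u_0\in X$ and let $T_1<\dots<T_l$ be transition times of $u$, with indices $n_1,\dots,n_l$. Put $d=\sum_i(n_i+1)$. Fix $\phi\in C_c^\infty(\Omega)$ with $\phi\ge0$, $\phi\not\equiv0$, let $E=\{\phi q;\ q\in\PP_{d-1}\}$, and let $\pi:X\to Y$ be a continuous projection with kernel $E$ and range $Y$. Let $\eps\in(0,1)$.

For every sufficiently small $\eta>0$ there exist an open neighborhood $\mathcal N$ of $u_0$ in $X$ and maps $Q_i:\mathcal N\to\PP_{n_i}$ with the following properties.

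\smallskip
(i) (Normal form) For every $\tu_0\in\mathcal N$ and every $i$,
\[
\tTh=g_i\,Q_i(\tu_0)\quad\hbox{on }J_i=[T_i-\eta,T_i+\eta],
\]
where $g_i$ is continuous and $|g_i-1|\le\eps$. Moreover $Q_i(u_0)=c_i(t-T_i)^{n_i}$ with $c_i\neq0$.

\smallskip
(ii) (Versality) The map $\tu_0\mapsto(Q_1(\tu_0),\dots,Q_l(\tu_0),\pi\tu_0)$ is a homeomorphism from $\mathcal N$ onto an open subset of $\PP_{n_1}\times\dots\times\PP_{n_l}\times Y$.
\end{thm}

\begin{rem}
The transition times of $\tu$ in $J_i$ are the real roots of $Q_i(\tu_0)$, and their indices are the multiplicities. By (ii), all nearby polynomials occur, independently at the different $T_i$. Hence a transition of index $n$ breaks into transitions with indices $m_1,\dots,m_j$ for some arbitrarily close data if and only if $n-\sum m_i$ is even and nonnegative. This contains the continuity and stability criteria of \cite{MS2}.

Assertion (i) also describes solutions that narrowly miss a singularity. For example, if $n=2$ and $L<0$, then $Q=c((t-\tau)^2+\lambda)$ with $c<0$. For $\lambda>0$ the slope peaks at a height comparable to $\lambda^{-1/(p-2)}$. For $\lambda<0$ the boundary condition is lost during a time $2|\lambda|^{1/2}$.
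\end{rem}

The third theorem gives the exact codimension of each type of singularity. It involves the solution $S\varphi$, with initial value $\varphi$, of the problem linearized along $u$ (Lemma~\ref{linear}).

\begin{thm}\label{thm3}
In Theorem~\ref{thm2}, let $\Sigma$ be the set of $\tu_0\in\mathcal N$ which have, for every $i$, a transition of index $n_i$ at some time $\tau_i\in J_i$. Then $\Sigma$ is a $C^1$ submanifold of $X$ of codimension $\sum_i(n_i-1)$, and the $\tau_i$ are $C^1$ functions on $\Sigma$. The tangent space at $u_0$ consists of the $\varphi\in X$ such that $S\varphi=O((x^2+|t-T_i|)^{n_i-1})$ near $(0,T_i)$ for every $i$.
\end{thm}

\begin{cor}\label{cor}
Let $m_1,\dots,m_l$ be positive integers.

(i) There exists $u_0\in\mathcal W$ whose first $l$ transitions have indices $m_1,\dots,m_l$, in this order.

(ii) If $R=\infty$, the times of these transitions can be prescribed arbitrarily. If in addition $\sum m_i$ is even, $u_0$ can be chosen so that there is no further transition.
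\end{cor}

In particular, RBC of every index occurs for Lipschitz initial data.

\begin{rem}
The proofs of Theorems \ref{thm1}--\ref{thm3} are independent of the results of \cite{MS2}. Corollary~\ref{cor} uses from that paper the existence of one GBU solution of each index. We do not claim that the exponent $\delta$ is optimal or that the chart in Theorem~\ref{thm2} is differentiable. Nonradial solutions in higher dimensions are outside the scope of the method.
\end{rem}

\subsection{Ideas of proofs of the main theorems}
Near a transition, $u-U$ solves a linear equation whose drift is close to $\alpha/x$ outside a thin boundary layer. Since $\alpha>1$, the limit equation \eqref{bessel} needs no boundary condition at $x=0$. We control the layer by one barrier, whatever the sign of $\Theta$. An iteration over dyadic scales, in the spirit of \cite{Ca}, then approximates $u-U$ by combinations of the $P_j$ (Section~\ref{secexp}).

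Vanishing of infinite order must be excluded. We include $u-U$ in a finite family of solutions whose determinant is positive, as in the work of Karlin and McGregor \cite{KM}, and apply the Harnack inequality to this determinant (Section~\ref{seczero}). This gives Theorem~\ref{thm1}.

For nearby data, the iteration shows that $\tTh$ is relatively close to $\PP_n$ on every small interval. We do not know that $\tTh$ is smooth, so Malgrange's preparation theorem cannot be used. Section~\ref{secprep} provides a substitute. We then take for $Q$ the \emph{best} approximation of $\tTh$ in relative error. If two solutions have the same $Q$, the alternation theorem forces their difference to lose $n+1$ zeros. Counting zeros shows that the map in Theorem~\ref{thm2}(ii) is injective, and invariance of domain concludes. This use of a nonlinear Chebyshev property goes back to \cite{To}. The derivation of transversality from zero numbers, used for Theorem~\ref{thm3}, goes back to \cite{He}.

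\section{Auxiliary results: viscosity solutions and linearized problem}

\subsection{Bounds for viscosity solutions}
Let $F(s)=|s|^p$. For $k\ge1$ define $F_k$ by $F_k(0)=F_k'(0)=0$ and $F_k''(s)=p(p-1)\min(|s|,k)^{p-2}$. Let $u_k$ be the global classical solution of \eqref{equ} with $F$ replaced by $F_k$. Then $u_k$ increases to $u$. We recall two standard consequences of the local theory and the maximum principle (see \cite[Section 3]{PS} and \cite{QS}). First,
\begin{equation}\label{contr}
\|u_k(t)-\tu_k(t)\|_\infty\le\|u_0-\tu_0\|_\infty .
\end{equation}
Second, given a bounded subset of $X$ and any small $t_0>0$, there is $M$ such that, for data in this subset and large $k$,
\begin{equation}\label{M}
u_k=u\ \hbox{ and }\ |u_x|\le M\quad\hbox{for }t\le t_0,\qquad |\partial_tu_k|\le M\quad\hbox{for }t\ge t_0 .
\end{equation}

For $t\ge t_0$, the function $q=\partial_xu_k(\cdot,t)$ satisfies $|q'+F_k(q)|\le M$. Since $F_k(s)\ge s^2$ for $|s|\ge1$, ODE comparison bounds $q$ away from $\partial\Omega$, uniformly in $k$. Hence $u_k\to u$ in $C^{2,1}_{loc}(\Omega\times(0,\infty))$, and $u$ depends continuously on $u_0$ in this topology. The inequalities $q'\le M$ and $u_{xx}\le M-|u_x|^p$ also give
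\begin{equation}\label{onesided}
\partial_xu_k\ge-C,\qquad u_x\le U'(x)+Mx\qquad\hbox{for }0<x\le\min(1,R/2),\ t\ge t_0 .
\end{equation}
Symmetric bounds hold near $x=R$ if $R<\infty$. In particular $u$ is continuous up to the boundary, and $u\ge0$ on $\partial\Omega$.

For $\theta\in\R$ put $a_\theta=U^{-1}(\max(-\theta,0))$ and $V_\theta(x)=\theta+U(x+a_\theta)$. These are steady states, and
\begin{equation}\label{Vtheta}
\partial_\theta V_\theta(x)=1-\Bigl(\frac{a_\theta}{x+a_\theta}\Bigr)^\beta\ge\frac{\beta x}{x+a_\theta}.
\end{equation}
Fix $x_0\in(0,\min(1,R/2))$ with $U'(2x_0)>3Mx_0$. Estimates like \eqref{prof} below appear in \cite{PS,MS2}.

\begin{lem}\label{basic}
(i) The limit $u_x(0,t)\in(-\infty,\infty]$ exists. It is continuous in $(u_0,t)\in X\times(0,\infty)$, and so is $\Theta$. If $u_x(0,\tau)=\infty$, then $u_x\to\infty$ as $(x,t)\to(0,\tau)$. If $u_x(0,\tau)<\infty$, then $\partial_x\tu_k$ is bounded near $(0,\tau)$, uniformly for $\tu_0$ near $u_0$ and large $k$. In that case $\tu$ is classical near $(0,\tau)$, with zero boundary values.

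(ii) If $t\ge t_0$ and $a(t)\le x_0$, then for $0<x\le x_0$,
\begin{equation}\label{prof}
|u_x-V_{\Theta(t)}'(x)|\le x\sup_{(0,x)}|u_t(\cdot,t)|,\qquad |u-V_{\Theta(t)}(x)|\le x^2\sup_{(0,x)}|u_t(\cdot,t)| .
\end{equation}
Moreover $\partial_xu_k(\cdot,t)>0$ on $(0,x_0]$ for large $k$, uniformly on compact sets of such times.

(iii) If $s,t\ge t_0$, $|t-s|\le x_0^2$ and $\bar a:=\max(a(s),a(t))\le x_0$, then
\begin{equation}\label{holder}
|\Theta(t)-\Theta(s)|\le C\bigl(|t-s|+\bar a\,|t-s|^{1/2}\bigr).
\end{equation}
\end{lem}

Boundary points where $u_x$ is finite will be called \emph{regular}.

\begin{proof}
(i) The function $u_x-Mx$ is nonincreasing in $x$. So $u_x(0,t)$ exists and is lower semicontinuous in $(u_0,t)$, and the claim at points with $u_x(0,\tau)=\infty$ follows. Suppose that $\lambda=u_x(0,\tau)$ is finite and let $0<\eps<1/3$. Choose $\rho$ with $|u_x(\rho,\tau)-\lambda|<\eps$ and $\rho(M+(|\lambda|+1)^p)<\eps$. For $(\tu_0,t)$ near $(u_0,\tau)$ and large $k$, the function $q=\partial_x\tu_k(\cdot,t)$ satisfies $|q(\rho)-\lambda|<2\eps$ and $|q'|\le M+|q|^p$. Hence $|q-\lambda|<3\eps$ on $[0,\rho]$, which gives the remaining claims.

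(ii) Since $U=(U')^{2-p}/(p-2)$, the functions $u(\cdot,t)$ and $V=V_{\Theta(t)}$ have the same value and slope at $x=0$. We have $(u_x-V')_x=u_t-(|u_x|^p-(V')^p)$. Thus $|u_x-V'|_x\le|u_t|$ as long as $u_x\ge0$, and the resulting bound keeps $u_x$ positive on $(0,x_0]$. If $a(t)=0$, we start this comparison at a small $x_1>0$, with the translate of $U'$ through $(x_1,u_x(x_1,t))$, and let $x_1\to0$. This proves \eqref{prof}. Finally $\partial_xu_k(x,t)\ge\partial_xu_k(x_0,t)-Mx_0$, and $u_x(x_0,t)>2Mx_0$.

(iii) At $x=|t-s|^{1/2}$, \eqref{M} and \eqref{prof} give $|V_{\Theta(t)}(x)-V_{\Theta(s)}(x)|\le3Mx^2$. Now use \eqref{Vtheta}.
\end{proof}

\subsection{The linearized problem}
The difference $z=u-\tu$ of two solutions satisfies
\begin{equation}\label{lin}
z_t=z_{xx}+b\,z_x,\qquad b=\int_0^1F'(su_x+(1-s)\tu_x)\,ds,
\end{equation}
and $b$ lies between $F'(u_x)$ and $F'(\tu_x)$. The same holds with $\tu=U$. With $b=F'(u_x)$ we obtain the linearized equation, which is solved by $u_t$ and $u_x$. By a \emph{linearized solution} we mean a bounded classical solution of this equation in $\Omega\times(0,\infty)$ which tends to $0$ at all regular boundary points. Nothing is imposed at the other boundary points.

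\begin{lem}\label{nodal}
Let $z$ be a difference of two solutions, or a linearized solution, and let $0<t_1<t_2$. Then every component of $\{z\ne0\}$ in $\Omega\times[t_1,t_2]$ meets the line $t=t_1$.
\end{lem}

\begin{proof}
Suppose that a component $G$ misses this line and, say, $z>0$ in $G$. Take a smooth $\chi\ge0$ with $\chi'=-1$ near $0$, and $\chi'=1$ near $R$ (for large $x$ if $R=\infty$). Let $\mathcal L=\partial_t-\partial_{xx}-b\partial_x$. By \eqref{onesided}, $\mathcal L\chi$ is bounded below.

If $z=u-\tu$, let $\psi=\chi+A(1+t)$ with $A$ large, so that $\mathcal L\psi>0$. For small $\eps>0$, the function $z-\eps\psi$ has a positive maximum over $\overline G$. It can only be attained on the lateral boundary, say at $(0,t)$. Then $u(0,t)>\tu(0,t)\ge0$, and $G$ contains a segment $(0,\rho)\times\{t\}$. By \eqref{prof} and \eqref{onesided}, $(z-\eps\psi)_x\ge\eps-2Mx>0$ for small $x$. This is a contradiction.

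If $z$ is a linearized solution, let $\psi=-\chi'u_x+\chi+A(1+t)$. Since $\mathcal Lu_x=0$ and $\chi''$ has compact support, $\psi>0$ and $\mathcal L\psi>0$ for large $A$. Also $\psi\to\infty$ at nonregular boundary points and as $x\to\infty$. So for small $\eps$, $z-\eps\psi$ has a positive maximum at a point of $G$, which is impossible.
\end{proof}

\begin{lem}\label{linear}
For $\varphi\in X$ there is a unique linearized solution $S\varphi$ which is continuous up to $t=0$ with initial value $\varphi$. It is the locally uniform limit of the solutions of the Dirichlet problems for $z_t=z_{xx}+F_k'(\partial_xu_k)z_x$ with initial value $\varphi$. In particular $|S\varphi|\le\|\varphi\|_\infty$.

If $(\varphi_j)$ is bounded in $X$ and converges locally uniformly to $\varphi$, then $S\varphi_j\to S\varphi$ locally uniformly. If moreover $\varphi_j=(u_0^j-\tu_0^j)/d_j$, where $d_j>0$ and $u_0^j,\tu_0^j\to u_0$ in $X$, then also $(u^j-\tu^j)/d_j\to S\varphi$ locally uniformly.
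\end{lem}

\begin{proof}
Uniqueness follows from the usual maximum principle on $[0,t_0]$, and from Lemma~\ref{nodal} afterwards. Each of the three sequences is bounded and solves equations whose drifts converge locally uniformly to $F'(u_x)$. By \eqref{M} and Lemma~\ref{basic}(i), these drifts are uniformly bounded for $t\le t_0$ and near each regular boundary point, and there the functions vanish on $\partial\Omega$. Parabolic estimates give compactness, and show that every limit is a linearized solution with initial value $\varphi$.
\end{proof}

\subsection{Admissible functions}
Given a time $\tau$, let $D_r=(0,r)\times(\tau-r^2,\tau+r^2)$.

\begin{defn}
Let $K>0$ and $0\le r_1\le r_0<1$, $r_0>0$. A bounded classical solution $z$ of $z_t=z_{xx}+bz_x$ in $D_{r_0}$ is \emph{admissible at $\tau$ on the scales $[r_1,r_0]$} if
\begin{equation}\label{A1}
0\le b\le\frac Kx\ \hbox{ in }D_{r_0},\qquad\Bigl|b-\frac\alpha x\Bigr|\le\frac{Kr^{1+\beta}}{x^2}\ \hbox{ in }D_r\ \hbox{ for }r_1\le r\le r_0,
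\end{equation}
and if, whenever $(0,\rho]\times[s,t]\subset D_{r_0}$,
\begin{equation}\label{A2}
\sup_{(0,\rho)}|z(\cdot,t)|\le\sup_{[s,t]}|z(\rho,\cdot)|+2e^{-(t-s)/(2\rho^2)}\sup_{(0,\rho]\times[s,t]}|z| .
\end{equation}
When $r_1=0$ we just say that $z$ is \emph{admissible at $\tau$}.
\end{defn}

\begin{lem}\label{adm}
Let $u,\tu$ be solutions, or time translates of solutions, and let $r_0\le x_0$. Suppose that the bound on the time derivatives in \eqref{M} holds for $|t-\tau|\le r_0^2$, that $a,\tilde a\le x_0$ for these times, and that $\Theta(\tau),\tTh(\tau)\ge-r_1$. Then $u-U$, $u-\tu$ and $S\varphi+\sigma u_t$ (for $\varphi\in X$, $\sigma\in\R$) are admissible at $\tau$ on the scales $[r_1,r_0]$, with $K=K(p,M)$. Moreover
\begin{equation}\label{asmall}
a(t)\le Cr^{1+\beta}\qquad\hbox{for }|t-\tau|\le r^2,\ r_1\le r\le r_0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{holder}, $\Theta(t)\ge-Cr$ for $|t-\tau|\le r^2$. Hence $a(t)\le Cr^{1/(1-\beta)}$, which gives \eqref{asmall}. We have $F'(U'(x))=\alpha/x$, so \eqref{prof} yields $F'(u_x)=\alpha/(x+a)+O(1)$ and $F'(u_x)\ge0$. The same holds for $\tu$, and \eqref{A1} follows.

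Each of the functions $z$ in question is the locally uniform limit of functions $z_k$, uniformly bounded in $D_{r_0}$, which vanish at $x=0$ and solve equations \eqref{lin} with bounded drifts $b_k$. For $z=u-U$ we take $z_k=u_k-U_{a_k}$, where $U'(a_k)=k$. By Lemma~\ref{basic}(ii), $b_k\ge0$ in $D_{r_0}$. Therefore $e^{-t/\rho^2}(2-x^2/\rho^2)$ is a supersolution for $x<\rho$, and for $t'<t$,
\[
\sup_{(0,\rho)}|z_k(\cdot,t)|\le\sup_{[t',t]}|z_k(\rho,\cdot)|+2e^{-(t-t')/\rho^2}\sup_{(0,\rho)}|z_k(\cdot,t')| .
\]
Take $t'=(s+t)/2$. Apply the same inequality on $[s,t']$ with a radius $\rho'<\rho$, let $k\to\infty$ and then $\rho'\to0$. This gives $\limsup_k\sup_{(0,\rho)}|z_k(\cdot,t')|\le\sup_{(0,\rho]\times[s,t]}|z|$, and \eqref{A2} follows.
\end{proof}

\section{Expansions at the boundary}\label{secexp}

We fix $\delta\in(0,\beta^2/8)$. By increasing it slightly we may assume that $\delta$ is irrational. In this section $P_j$ stands for $P_j(x,t-\tau)$, and $\mathcal H_m$ is the span of $P_0,\dots,P_m$. By scaling and finite dimensionality, for $H=\sum_{j\le m}c_jP_j$ the four quantities
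\begin{equation}\label{norms}
\sum_j|c_j|r^{2j},\qquad\sup_{D_r}|H|,\qquad\sup_{D_r\cap\{x\ge r/2\}}|H|,\qquad\sup_{|t-\tau|\le r^2}|H(0,t)|
\end{equation}
are comparable, with constants depending only on $p$ and $m$. We use without comment the interior estimates and the Harnack inequality for parabolic equations with bounded drift \cite{Li}.

\subsection{The limit equation}

\begin{lem}\label{weight}
Let $w$ be bounded in $D_r$ and satisfy \eqref{A2} there. If $|w|\le A/x^2$ in $D_r$, then $|w|\le C(\theta)A/r^2$ in $D_{\theta r}$ for each $\theta\in(0,1)$.
\end{lem}

\begin{proof}
We may take $r=A=1$ and $\tau=0$. Let $B(s)=\sup_{(0,1)\times[s,1)}|w|$. For $-1<s'<s$, \eqref{A2} with $\rho^2=(s-s')/8$ gives $B(s)\le8/(s-s')+\frac14B(s')$. Iterate this along $s_j=-1+2^{-j}(1-\theta^2)$.
\end{proof}

\begin{lem}\label{taylor}
Let $h$ solve \eqref{bessel} in $D_r$, with $|h|\le1$. Then $r|h_x|+r^2|h_t|\le C$ in $D_{3r/4}$, and $h(0,\cdot)$ is smooth. The Taylor polynomial $H=\sum_{j\le m}\frac1{j!}\partial_t^jh(0,\tau)P_j$ satisfies
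\[
|h-H|\le C_m(\rho/r)^{2m+2}\quad\hbox{in }D_\rho,\qquad 0<\rho\le r/2 .
\]
\end{lem}

\begin{proof}
Let $r=1$. Every bounded solution of \eqref{bessel} satisfies \eqref{A2}. To see this, add $\eps x^{-\beta}$, which is a solution, to the barrier of Lemma~\ref{adm} and let $\eps\to0$. Interior estimates give $|h_t|\le C/x^2$ in smaller cylinders. Lemma~\ref{weight}, applied to difference quotients in time, shows that $h_t$ is bounded there. By induction the same is true of all $\partial_t^jh$. Since $(x^\alpha h_x)_x=x^\alpha h_t$, $h$ is bounded and $\alpha>1$, we get
\[
h(x,t)=h(0,t)+\int_0^xy^{-\alpha}\int_0^y\xi^\alpha h_t(\xi,t)\,d\xi\,dy .
\]
This bounds $h_x$. Iterating the formula $m+1$ times and expanding $h(0,\cdot)$ at $\tau$ gives the result.
\end{proof}

\subsection{Polynomial approximation}
For admissible $z$ and $\gamma\ge0$, put
\[
N(r)=\sup_{D_r}|z|,\qquad N_\gamma(r)=\sup_{r\le\rho\le r_0}(r/\rho)^\gamma N(\rho),\qquad D_r'=D_r\cap\{x\ge r^{1+\delta}\}.
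\]

\begin{lem}\label{poly}
Let $z$ be admissible on the scales $[r_1,r_0]$ and let $\gamma+\delta<2m+2$. For each $r\in[r_1,r_0]$, $r>0$, there is $H_r\in\mathcal H_m$ such that
\begin{align}
|z-H_r|&\le Cr^\delta N_\gamma(r)&&\hbox{in }D_r',\label{pa}\\
|z|&\le|H_r|+Cr^\delta N_\gamma(r)&&\hbox{in }D_r,\label{pb}
\end{align}
where $C$ depends only on $p,\delta,K,r_0,\gamma,m$.
\end{lem}

\begin{proof}
\step1{Comparison with the limit equation.} For $r\in[r_1,r_0]$ we find a solution $h_r$ of \eqref{bessel} in $D_{r/2}$ such that
\begin{equation}\label{hr}
|h_r|\le N(r),\qquad|z-h_r|\le Cr^{2\delta}(r/x)^\beta N(r)\qquad\hbox{in }D_{r/2}.
\end{equation}
Rescale $D_r$ to $D_1$, with $\tau=0$ and $N(r)=1$. Then $|b-\alpha/x|\le Kr^\beta/x^2$, and $|z_x|\le C/x$ in $D_{1/2}$. Solve \eqref{bessel} in $D_{1/2}\cap\{x>\eps\}$ with boundary values $z$, and let $h$ be a limit as $\eps\to0$. Put $\rho=r^{\beta/4}$. For $x>\rho$, the function $z$ solves \eqref{bessel} up to an error at most $Cr^\beta\rho^{-3}=C\rho$. The maximum principle gives $|z-h|\le2(\rho/x)^\beta+C\rho$ there. For $x\le\rho$ this is trivial. Since $\rho^\beta\le r^{2\delta}$, we obtain \eqref{hr}.

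\step2{Summation over the scales.} If $r>r_0/8$ we can take $H_r=0$. Otherwise let $\rho_i=2^{i+3}r$ for $0\le i\le I$, where $r_0/2<\rho_I\le r_0$, and let $g_i=h_{\rho_i}-h_{\rho_{i+1}}$. Then
\[
|g_i|\le C\rho_i^\delta N(\rho_{i+1})\quad\hbox{in }D_{\rho_i/4}.
\]
This follows from \eqref{hr} where $x\ge\rho_i^{1+\delta}/4$, and from the gradient bound of Lemma~\ref{taylor} for smaller $x$. Let $H_r\in\mathcal H_m$ be the Taylor polynomial of $h_{8r}=h_{\rho_I}+\sum_{i<I}g_i$. Applying Lemma~\ref{taylor} to each term, we get in $D_r$
\[
|h_{8r}-H_r|\le C\sum_{i\le I}\rho_i^\delta\,(r/\rho_i)^{2m+2-\gamma}N_\gamma(r)\le Cr^\delta N_\gamma(r).
\]
With \eqref{hr}, this proves \eqref{pa}.

It remains to prove \eqref{pb} for $x<\rho:=r^{1+\delta}$. Use \eqref{A2} with $s=t-r^{2+\delta}$, then \eqref{hr} on the line $x=\rho$, then the derivative bounds for $h_{8r}$. We get $|z(x,t)|\le|h_{8r}(x,t)|+C(r^\delta+e^{-r^{-\delta}/2})N(8r)$, which is enough.
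\end{proof}

\begin{prop}\label{order}
Let $z$ be admissible at $\tau$. Either $N(r)=O(r^{2m})$ for every $m$, or there are an integer $m\ge0$ and $c\ne0$ such that
\begin{equation}\label{lead}
N(r)=O(r^{2m}),\qquad\sup_{D_r'}|z-cP_m|=O(r^{2m+\delta}).
\end{equation}
We write $\ord_\tau z=\infty$ or $\ord_\tau z=m$ accordingly. If $\ord_\tau z\ge m$, then
\begin{equation}\label{unif}
N(r)\le C\,N(r_0)\,r^{2m}\quad\hbox{for }r\le r_0,\qquad\hbox{with }C=C(p,\delta,K,r_0,m).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $N(r)\le Ar^\gamma$ for all $r$, and that $2m<\gamma+\delta<2m+2$. Write $H_r=\sum_{j\le m}c_j(r)P_j$. By \eqref{pa} and \eqref{norms}, for small $r$ and $r/2\le r'\le r$,
\[
|c_j(r)|\le CAr^{\gamma-2j},\qquad|c_j(r)-c_j(r')|\le CAr^{\gamma+\delta-2j}.
\]
So $c_j(r)$ tends to a limit $c_j$, with error at most $CAr^{\gamma+\delta-2j}$. We have $c_j=0$ for $j<m$, and $|c_m|\le CA$. Therefore
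\[
\sup_{D_r'}|z-c_mP_m|\le CAr^{\gamma+\delta},\qquad N(r)\le C|c_m|r^{2m}+CAr^{\gamma+\delta}.
\]
Start from $\gamma=0$, $A=N(r_0)$, and replace $\gamma$ by $\gamma+\delta$ as long as $c_m=0$. The exponent $\gamma+\delta$ is never an integer. If the process does not stop, the order is infinite. If it stops, then $N(r)=O(r^{2m})$, and one more application with $\gamma=2m$ gives \eqref{lead}. If $\ord_\tau z\ge m$, the process cannot stop while $\gamma+\delta<2m$, and the first step with $\gamma+\delta>2m$ gives \eqref{unif}.
\end{proof}

The next lemma transfers this information to $\Theta$.

\begin{lem}\label{trace}
In the setting of Lemma~\ref{adm}, let $z=u-U$ and let $H_r$ be given by Lemma~\ref{poly}. If $r\ge r_1$ is small, depending only on $p,\delta,M,r_0$, then
\begin{align}
|u_t|&\le Cr^{-2}N(4r)&&\hbox{in }D_r,\label{ut}\\
0\le U(x+a(t))-U(x)&\le Cr^\delta|\Theta(t)|&&\hbox{in }D_r',\label{shift}\\
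|\Theta(t)-H_r(0,t)|&\le Cr^\delta N_\gamma(r)&&\hbox{for }|t-\tau|\le r^2.\label{tr}
\end{align}
\end{lem}

\begin{proof}
Both $z$ and $u_t=z_t$ solve equations with drift bounded by $K/x$. On a backward cylinder of radius comparable to $x$, apply the $W^{2,1}_q$ estimate to $z$ and then the local maximum estimate to $u_t$. This gives $|u_t|\le CN(4r)/x^2$ in $D_{2r}$, and Lemma~\ref{weight} gives \eqref{ut}. Next, $U(x+a)-U(x)\le aU'(x)\le U(a)(a/x)^\beta$. Since $\beta(\beta-\delta)\ge\delta$, \eqref{asmall} implies \eqref{shift}.

At $x=r^{1+\delta}$, \eqref{prof}, \eqref{ut} and \eqref{shift} yield $|z(x,t)-\Theta(t)|\le Cr^\delta(|\Theta(t)|+N(4r))$. For small $r$ we can absorb the term $|\Theta(t)|$. Also $|H_r(x,t)-H_r(0,t)|\le Cr^{2\delta}N_\gamma(r)$, by \eqref{pa} and \eqref{norms}. Now \eqref{tr} follows from \eqref{pa}.
\end{proof}

\section{Zero number properties}\label{seczero}

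Throughout this section, $\varphi\in X\setminus\{0\}$ changes sign exactly $m<\infty$ times, and $z$ is either $S\varphi$ or $u-\tu$ with $u_0-\tu_0=\varphi$.

\subsection{Finite order of vanishing}

\begin{lem}\label{finite}
(i) For every $t>0$, $z(\cdot,t)$ has at most $m$ zeros in $\Omega$. If $z$ is admissible at $\tau$, then $\ord_\tau z<\infty$.

(ii) For any $u_0\in X$ and any transition time $\tau$, we have $\ord_\tau(u-U)<\infty$.
\end{lem}

\begin{proof}
(i) Write $\varphi=\pm\sum_{i=0}^m(-1)^i\varphi_i$, where the $\varphi_i\ge0$ are continuous, not identically zero, and supported in consecutive nonoverlapping intervals. Recall that $z$ is the limit of solutions $z_k$ of Dirichlet problems with bounded drifts $b_k$. Let $\zeta_{i,k}$ solve the same problem with initial value $\varphi_i$. On $\mathcal C=\{0<y_0<\dots<y_m<R\}$ define
\[
\Delta_k(y,t)=\det\bigl(\zeta_{i,k}(y_j,t)\bigr)_{0\le i,j\le m}.
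\]
This bounded function solves $\partial_t\Delta_k=\sum_j(\partial_{y_j}^2+b_k(y_j,t)\partial_{y_j})\Delta_k$. It vanishes on $\partial\mathcal C$ and equals $\prod_i\varphi_i(y_i)$ at $t=0$. Hence $\Delta_k\ge0$.

Along a subsequence, the $\zeta_{i,k}$ converge locally uniformly in $\Omega\times[0,\infty)$. The limit determinant $\Delta$ solves the equation with drift $b$. By the strong maximum principle, $\Delta>0$ in $\mathcal C\times(0,\infty)$. A row operation replaces the first row of the determinant by $(\pm z(y_j,t))_j$, so
\begin{equation}\label{det}
0<\Delta(y,t)\le C\max_j|z(y_j,t)| .
\end{equation}
Thus $z(\cdot,t)$ has at most $m$ zeros.

Suppose that $z$ is admissible at $\tau$, so that $|b|\le K/x$. Let $f(\rho)=\Delta(\rho,2\rho,\dots,(m+1)\rho,\tau-\rho^2)$. After scaling by $\rho$, the Harnack inequality in $\mathcal C$ gives $f(\rho/2)\ge cf(\rho)$ for small $\rho$, with $c>0$ independent of $\rho$. By \eqref{det}, $N(r)$ is bounded below by a power of $r$ along a dyadic sequence.

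(ii) Let $R'=R$ if $R<\infty$. Otherwise choose $R'$ with $U(R')>\|u_0\|_\infty$. For $t\le t_0$, $u-U$ is negative near $x=0$ and at $x=R'$. By Angenent's theorem \cite{An}, there is $t_1\in(0,t_0)$ at which it has finitely many zeros in $(0,R')$, all simple. Let $m$ now denote their number.

We repeat the proof of (i) on $(0,R')\times(t_1,\infty)$ with $z_k=u_k-U_{a_k}$. For large $k$, $z_k(\cdot,t_1)$ has $m+1$ nodal pieces, which converge uniformly to those of $u(\cdot,t_1)-U$. Also $z_k(R',t)<0$ for all $t$. We give the last function $\zeta_{m,k}$ the boundary values $-z_k(R',t)$. On the face $y_m=R'$, $\Delta_k$ is then $-z_k(R',t)$ times the determinant formed with the first $m$ functions, and the latter is nonnegative by the previous argument. So again $\Delta_k\ge0$, and the rest is unchanged.
\end{proof}

\subsection{Loss of zeros at the boundary}
For $t>0$ let $Z(t)\le m$ be the number of sign changes of $z(\cdot,t)$, and let $\sg(t)$ be its sign near $x=0$. Let $\nu_\pm(t)$ be the largest length of an increasing sequence of points at which $z(\cdot,t)$ strictly alternates in sign, starting with the sign $\pm$. Then $\nu_{\sg(t)}(t)=Z(t)+1$ and $\nu_{-\sg(t)}(t)=Z(t)$.

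The functions $\nu_\pm$ are nonincreasing, by the classical argument of \cite{Ma}. Indeed, by Lemma~\ref{nodal}, each point of an alternating sequence can be joined to any earlier positive time by a path on which $z\ne0$. Consecutive paths are disjoint, so they preserve the order. Consequently $Z$ is nonincreasing, and $Z$ and $\sg$ are locally constant outside a finite set.

We say that $z$ \emph{loses $j$ zeros at $\tau$} if, for every $\rho>0$, there is $t\in(\tau-\rho,\tau)$ such that $z(\cdot,t)$ changes sign at least $j$ times in $(0,\rho)$. By \eqref{lead} and the $j$ simple zeros of $P_j(\cdot,-1)$, this happens if $\ord_\tau z=j$.

\begin{lem}\label{drop}
Suppose that $z$ loses $j$ zeros at $\tau$. Define $\mu\in\{j,j+1\}$ by $(-1)^\mu=\sg(\tau_-)\sg(\tau_+)$. Then $Z(\tau_-)-Z(\tau_+)\ge\mu$. In particular, the orders of $z$ at distinct times add up to at most $m$.
\end{lem}

\begin{proof}
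By the monotonicity of $\nu_\pm$, there are points $y_0<\dots<y_{Z(\tau_+)}$ at which $z(\cdot,\tau)$ alternates, starting with the sign $\sg(\tau_+)$. These signs persist for $t$ slightly less than $\tau$. Choose such a $t$ with at least $j$ sign changes in $(0,y_0)$. The number of sign changes on $(0,y_0]$ has the parity of $\mu$, so it is at least $\mu$.
\end{proof}

\begin{prop}\label{cheb}
Let $z=u-\tu$ be as above, and let $J\subset(t_0,\infty)$ be a finite union of compact intervals on which $a,\tilde a<x_0$. Then $\Theta-\tTh$ has finitely many zeros in $J$. To each zero $\tau$ one can attach an integer $\mu(\tau)\ge1$ so that:
\begin{itemize}
\item[(i)] $\sum_\tau\mu(\tau)\le m$;
\item[(ii)] $\Theta-\tTh$ changes sign at $\tau$ if and only if $\mu(\tau)$ is odd;
\item[(iii)] $\mu(\tau)\ge\ord_\tau z$ if $\Theta(\tau)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Theta(\tau)=\tTh(\tau)$. If this value is nonnegative, $z$ is admissible at $\tau$ and has finite order $j$. By \eqref{prof}, $|z(x,\tau)|\le2Mx^2$, so $j\ge1$.

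If the value is negative, both solutions are classical near $(0,\tau)$ and $z(0,\tau)=z_x(0,\tau)=0$. Then $z$ loses $j=1$ zero at $\tau$. Otherwise $z$ would keep one sign in a rectangle $(0,\rho)\times(\tau-\rho,\tau)$, and Hopf's lemma would give $z_x(0,\tau)\ne0$.

In both cases let $\mu(\tau)$ be given by Lemma~\ref{drop}. This yields finiteness, (i) and (iii). By \eqref{Vtheta} and \eqref{prof}, $\sg(t)$ is the sign of $\Theta(t)-\tTh(t)$ whenever this difference is nonzero and $a(t),\tilde a(t)\le x_0$. This gives (ii).
\end{proof}

\section{A preparation lemma for nonsmooth functions}\label{secprep}

For an interval $I$, let $\|f\|_I=\sup_I|f|$ and $\mathcal E_n(f;I)=\min_{q\in\PP_n}\|f-q\|_I$. The next lemma turns approximation on all subintervals into one approximation with small pointwise relative error. Its proof combines two classical devices: dyadic telescoping as in Marchaud's inequality \cite{DL}, and weighted Fekete points \cite{ST}.

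\begin{lem}\label{prep}
Let $n\ge1$ and $\sigma>0$. There exist $\eps_0,C>0$ with the following property. Let $f$ be continuous on a compact interval $J$, let $\eps\le\eps_0$, and suppose that
\[
\mathcal E_n(f;I)\le\eps\,(|I|/|J|)^\sigma\,\|f\|_I\qquad\hbox{for all intervals }I\subset J .
\]
Then there is $Q\in\PP_n$ such that $|f-Q|\le C\eps|f|$ on $J$.
\end{lem}

\begin{proof}
We may take $J=[0,1]$. Put $I(s,r)=J\cap[s-r,s+r]$, and let $q_{s,r}\in\PP_n$ be the best approximation of $f$ on $I(s,r)$.

\step1{Dyadic decomposition.} Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(t-j)=1$, and set
\[
f_k(t)=\sum_{j=0}^{2^k}\chi(2^kt-j)\,q_{j2^{-k},2^{-k}}(t),\qquad g_k=f_{k+1}-f_k .
\]
Then $f_0\in\PP_n$ and $f=f_0+\sum_{k\ge0}g_k$ on $J$. Let $r=2^{-k}$ and $s\in J$. Each polynomial which contributes to $g_k$ near $s$ belongs to an interval that contains $s$, lies in $I(s,2r)$ and has length at least $r/2$. On that interval it differs from $q_{s,2r}$ by at most $2\mathcal E_n(f;I(s,2r))$. Markov's inequality gives
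\begin{equation}\label{gk}
|g_k^{(i)}(s)|\le C\eps\,r^{\sigma-i}\|f\|_{I(s,2r)},\qquad0\le i\le n+1 .
\end{equation}

\step2{Divided differences.} Let $\mathcal S\subset J$ consist of $n+2$ points. We claim that the divided difference of $g_k$ on $\mathcal S$ satisfies
\begin{equation}\label{dd}
|g_k[\mathcal S]|\le C\eps\,r^{\sigma+1}\sum_{s\in\mathcal S}\frac{\|f\|_{I(s,(n+3)r)}}{\prod_{s'\in\mathcal S}(r+|s-s'|)} .
\end{equation}
Split $\mathcal S$ into groups by cutting at every gap longer than $r$. For a group $G$ put $\omega_G(t)=\prod_{s'\in\mathcal S\setminus G}(t-s')$. Then $g_k[\mathcal S]=\sum_G(g_k/\omega_G)[G]$. The term of $G$ is bounded by the supremum, over the convex hull of $G$, of the derivative of order $|G|-1$ of $g_k/\omega_G$. This hull has length at most $(n+1)r$ and is at distance more than $r$ from the other points. So \eqref{dd} follows from \eqref{gk}.

\step3{Interpolation at arbitrary nodes.} Let $s_0,\dots,s_n\in J$ be distinct, $\omega=\prod_i(t-s_i)$, and let $\ell_i$ be the Lagrange basis. Take numbers $w_i>0$ with $w_i\ge|f(s_i)|$, and put
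\[
Q=\sum_if(s_i)\ell_i,\qquad\Lambda=\sum_iw_i|\ell_i|>0,\qquad A=\max_J|f|/\Lambda .
\]
For any $s\in J$,
\[
\|f\|_{I(s,(n+3)r)}\le CA\sum_i\frac{w_i}{|\omega'(s_i)|}\prod_{j\ne i}(r+|s-s_j|).
\]
Let $t\in J$ not be a node. Insert this bound in \eqref{dd} with $\mathcal S=\{s_0,\dots,s_n,t\}$, and use the inequality $(r+|s-s_i|)(r+|s-t|)\ge r|t-s_i|$. We obtain
\[
|\omega(t)\,g_k[\mathcal S]|\le C\eps Ar^\sigma\sum_i\frac{w_i|\omega(t)|}{|\omega'(s_i)||t-s_i|}=C\eps Ar^\sigma\Lambda(t).
\]
Since $f(t)-Q(t)=\omega(t)\sum_kg_k[\mathcal S]$, we get $|f-Q|\le C\eps A\Lambda$. But $|Q|\le\Lambda$, so $A\le1+C\eps A$. For small $\eps_0$ this gives $A\le2$, and hence $|f-Q|\le C\eps\Lambda$.

\step4{Choice of the nodes.} Let $w=|f|+\lambda$ with $\lambda>0$. Choose the nodes so as to maximize $\prod_{i<j}|s_i-s_j|/\prod_iw(s_i)$, and take $w_i=w(s_i)$. Replacing $s_i$ by $t$ shows that $w_i|\ell_i(t)|\le w(t)$. Thus $\Lambda\le(n+1)w$ and $|f-Q|\le C\eps(|f|+\lambda)$. Let $\lambda\to0$ along a sequence for which $Q$ converges.
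\end{proof}

\section{Complete classification: proofs of the main results}

\subsection{Proof of Theorem~\ref{thm1}}
By Lemmas~\ref{adm} and \ref{finite}(ii), $z=u-U$ is admissible at $T$ and has finite order $n$. Let $L$ be the coefficient in \eqref{lead}. Apply Lemma~\ref{poly} with $\gamma=2n$ and $m=n$. By \eqref{pa}, \eqref{lead} and \eqref{norms}, $H_r-LP_n=O(r^{2n+\delta})$ in $D_r$. So \eqref{tr} gives \eqref{rate}, and $n\ge1$ because $\Theta(T)=0$.

For \eqref{profile}, take $r=2(x^2+|t-T|)^{1/2}$. If $x\ge r^{1+\delta}$, use \eqref{lead}, \eqref{shift} and \eqref{rate}. If $x<r^{1+\delta}$, then \eqref{prof} and \eqref{ut} give $u-U(x+a)=\Theta+O(r^{2n+2\delta})$, while $P_n(x,t-T)=(t-T)^n+O(r^{2n+2\delta})$. We conclude again by \eqref{rate}.\qed

\subsection{Proof of Theorem~\ref{thm2}}
We first approximate $\tTh$ uniformly for nearby data.

\begin{prop}\label{unifprep}
Let $u$ have a transition of index $n$ at $T$. There exist $\eta_0,C>0$ and a neighborhood $\mathcal N$ of $u_0$ such that, for all $\tu_0\in\mathcal N$ and $\eta\le\eta_0$, some $Q\in\PP_n$ satisfies
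\[
|Q-\tTh|\le C\eta^{\delta/2}|\tTh|\quad\hbox{on }[T-\eta,T+\eta].
\]
\end{prop}

\begin{proof}
Fix $r_0$ so that, for $(\tu_0,\tau)$ near $(u_0,T)$, Lemma~\ref{adm} applies to $z=\tu-U$ with any $r_1\le r_0$ such that $\tTh(\tau)\ge-r_1$. The quantities $N$, $N_\gamma$ and $H_r$ refer to this $z$ and this center $\tau$, with $\gamma=2n+1$ and $m=n$. The constants of Section~\ref{secexp} are uniform in $(\tu_0,\tau)$.

\step1{Propagation of a doubling inequality.} By \eqref{norms} there is $\theta\in(0,1/2)$ such that
\begin{equation}\label{theta}
\sup_{D_{\theta r}\cap\{x\ge\theta r/2\}}|H|\ge4\theta^\gamma\sup_{D_r}|H|\qquad\hbox{for all }H\in\mathcal H_n,\ r>0 .
\end{equation}
For $(\tu_0,\tau)=(u_0,T)$, $N(r)$ is comparable to $r^{2n}$. So there is $A\ge\theta^{-\gamma}$ with $N_\gamma(r)\le\frac A2N(r)$ for all $r\le r_0$. Fix $r_*\le r_0$ with $r_*^\delta\le\theta/2$ and $CAr_*^\delta\le\theta^\gamma$, where $C$ is the constant of Lemma~\ref{poly}. By \eqref{contr} and \eqref{M}, we have $N_\gamma(r_*)\le AN(r_*)$ for all $(\tu_0,\tau)$ near $(u_0,T)$.

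Let $\rho_i=\theta^ir_*$. We claim that, whenever $\tTh(\tau)\ge-\rho_i$,
\begin{equation}\label{double}
N_\gamma(\rho_i)\le AN(\rho_i),\qquad N(\rho_{i+1})\ge\theta^\gamma N(\rho_i).
\end{equation}
Assume this for all smaller indices. Then $(\rho_i/\rho_j)^\gamma N(\rho_j)\le N(\rho_i)$ for $j\le i$. Hence $(\rho_i/\rho)^\gamma N(\rho)$ is at most $\theta^{-\gamma}N(\rho_i)$ for $\rho_i\le\rho\le r_*$, and at most $AN(\rho_i)$ for $\rho\ge r_*$. This is the first inequality. With $r=\rho_i$, the errors in \eqref{pa} and \eqref{pb} are then at most $\theta^\gamma N(r)$. So $\sup_{D_r}|H_r|\ge N(r)/2$, and \eqref{theta} gives $N(\theta r)\ge2\theta^\gamma N(r)-\theta^\gamma N(r)$. The claim is proved.

Applying \eqref{double} with $\rho_{i+1}<r\le\rho_i$, we obtain
\begin{equation}\label{double2}
N_\gamma(r)\le A\theta^{-\gamma}N(r)\qquad\hbox{if }r\le r_*\hbox{ and }\tTh(\tau)\ge-r .
\end{equation}

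\step2{Approximation on all small intervals.} Let $I=[\tau-r^2,\tau+r^2]$ with $r$ small. Suppose first that $\tTh(\tau)\ge-r$. By \eqref{double2}, \eqref{pb} and \eqref{norms}, $N_\gamma(r)\le C\|H_r(0,\cdot)\|_I$. Then \eqref{tr} gives $\|\tTh-H_r(0,\cdot)\|_I\le Cr^\delta\|H_r(0,\cdot)\|_I$, and therefore
\begin{equation}\label{En}
\mathcal E_n(\tTh;I)\le Cr^\delta\|\tTh\|_I .
\end{equation}
If $\tTh(\tau)<-r$, then $r\le\|\tTh\|_I$, and $\tilde a\le C\|\tTh\|_I$ on $I$. By \eqref{holder}, the oscillation of $\tTh$ on $I$ is at most $Cr\|\tTh\|_I$. So \eqref{En} holds in this case too. The proposition now follows from Lemma~\ref{prep} with $\sigma=\delta/2$.
\end{proof}

We shall use the following form of invariance of domain:
\begin{equation}\label{iod}
\begin{gathered}
\hbox{a continuous injective map }(e,y)\mapsto(G(e,y),y)\\
\hbox{from an open subset of }\R^d\times Y\hbox{ into }\R^d\times Y\hbox{ is open.}
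\end{gathered}
\end{equation}
Indeed, on a small ball around $e_0$, the injective map $G(\cdot,y_0)$ has nonzero degree at $G(e_0,y_0)$. The boundary of the ball is compact, so this persists when $y_0$ and the target value are slightly changed.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\eta$ so small that the $J_i$ are disjoint, $T_i$ is the only zero of $\Theta$ in $J_i$, $a<x_0$ on $J_i$, and Proposition~\ref{unifprep} gives a relative error at most $\eps/2$. Shrink $\mathcal N$ so that $\tilde a<x_0$ on $J_i$ and $\tTh\ne0$ at the endpoints of $J_i$. In Steps 1--3 we fix $i$ and drop it from the notation.

\step1{Definition of $Q$.} Let $f=\tTh$ on $J$, for some $\tu_0\in\mathcal N$. Let $e(f)\le\eps/2$ be the least number $e$ for which some $Q\in\PP_n$ satisfies $|Q-f|\le e|f|$ on $J$. By Theorem~\ref{thm1}, $f=\omega g$, where $\omega$ is the monic polynomial whose roots are the transition times in $J$, with their indices as multiplicities, and $g$ is continuous and nowhere zero. Every competing polynomial is of the form $Q=\omega q$ with $q\in\PP_{n'}$, where $n'=n-\deg\omega\ge0$. Thus
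\[
e(f)=\min_{q\in\PP_{n'}}\|q/g-1\|_J .
\]
The functions $t^j/g$, $0\le j\le n'$, form a Haar system. By Chebyshev's alternation theorem \cite[Chapter 3]{DL}, the minimizer $q$ is unique, and $q/g-1$ takes the values $\pm e(f)$ alternately at $n'+2$ points $s_0<\dots<s_{n'+1}$ of $J$. We put $Q(\tu_0)=\omega q$. Assertion (i) holds with $g_i=g/q$.

\step2{Continuity of $Q$.} Let $\tu_0^k\to\tu_0$ in $\mathcal N$. The corresponding functions $f_k$ converge uniformly to $f$. It suffices to prove that
\begin{equation}\label{usc}
\limsup_ke(f_k)\le e(f).
\end{equation}
Indeed, every limit point of the bounded sequence $Q(\tu_0^k)$ is then a minimizer for $f$, and so equals $Q:=Q(\tu_0)$.

Let $\tau_j$ be the zeros of $f$, with indices $m_j$, and let $\eps'\in(0,1/2)$. Apply Proposition~\ref{unifprep} to $\tu$ at each $\tau_j$. We get disjoint intervals $I_j\subset J$ centered at $\tau_j$ and, for large $k$, polynomials $q_j^k\in\PP_{m_j}$ with $|q_j^k-f_k|\le\eps'|f_k|$ on $I_j$. Along a subsequence, $q_j^k\to q_j$ with $|q_j-f|\le\eps'|f|$ on $I_j$. Hence $q_j$ is a nonzero multiple of $(t-\tau_j)^{m_j}$, and
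\[
\hat Q_k=Q\prod_j(q_j^k/q_j)
\]
belongs to $\PP_n$. Outside the $I_j$, $\hat Q_k/f_k\to Q/f$ uniformly. On $I_j$ we have $\hat Q_k=(1+o(1))\,q_j^k\,(Q/q_j)$, where $Q/q_j=(Q/f)(f/q_j)$ is within $e(f)+C\eps'$ of $1$. So $e(f_k)\le e(f)+C\eps'+o(1)$. This applies to any subsequence, and \eqref{usc} follows.

\step3{Two solutions with the same polynomial.} Let $\tu_0,\hat u_0\in\mathcal N$ be distinct, with $\tu_0-\hat u_0\in E$ and $Q(\tu_0)=Q(\hat u_0)$. Let $f,\hat f$ be their boundary functions on $J$. Let $\mu$ be given by Proposition~\ref{cheb}, applied on the union of the $J_i$. We claim that
\begin{equation}\label{count}
\sum_{\tau\in J}\mu(\tau)\ge n+1 .
\end{equation}
Both functions have the same zeros and multiplicities in $J$ as $Q$. So $f=\omega g$, $\hat f=\omega\hat g$ and $Q=\omega q$, where $g,\hat g,q$ have the same constant sign. We may assume that $e(f)\ge e(\hat f)$. Then $q/g-q/\hat g$ is alternately $\ge0$ and $\le0$ at the points $s_0,\dots,s_{n'+1}$ of Step~1. The same is therefore true of $g-\hat g$.

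Let $\Pi=\prod_{\tau\in J}(t-\tau)^{\mu(\tau)}$, the product being over the zeros of $f-\hat f$. By Proposition~\ref{cheb}(ii), $(f-\hat f)\Pi$ does not change sign on $J$. Let $\tau$ be a root of $\omega$ of multiplicity $j$. Both $\tu-U$ and $\hat u-U$ have order $j$ at $\tau$, and their coefficients in \eqref{lead} are equal if $g(\tau)=\hat g(\tau)$. By Proposition~\ref{cheb}(iii), $\mu(\tau)\ge j$, with strict inequality if $g(\tau)=\hat g(\tau)$.

Hence $\Pi/\omega$ is a polynomial, it vanishes wherever $g-\hat g$ does, and its product with $g-\hat g$ does not change sign. So $\Pi/\omega$ is alternately $\ge0$ and $\le0$ at $s_0,\dots,s_{n'+1}$. Its divided difference at these points is a sum of terms of one sign. If its degree were at most $n'$, this sum would vanish, and $\Pi/\omega$ would have $n'+2$ roots, which is absurd. Thus $\deg\Pi\ge\deg\omega+n'+1=n+1$, which is \eqref{count}.

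\step4{Conclusion.} Suppose that two distinct data in $\mathcal N$ have the same image under the map in (ii). Their difference belongs to $E$, so it changes sign at most $d-1$ times. Summing \eqref{count} over $i$ and using Proposition~\ref{cheb}(i), we get $d\le d-1$. Hence the map is injective. It is continuous by Step~2. Since $X=E\oplus Y$ and $\dim E=d=\sum_i\dim\PP_{n_i}$, it is open by \eqref{iod}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Let $\kappa=\sum_i(n_i-1)$. Let $E_0\subset E$ be the space of the $\phi q$ with $\deg q<\kappa$, so that $\dim E_0=\kappa$. Write $E=E_0\oplus E_1$, so that $\dim E_1=2l$. We work in $X\times\R^l$, with
\[
\hat\Sigma=\{(\tu_0,\tau_1,\dots,\tau_l);\ \tu_0\in\Sigma\},\qquad v_0=(u_0,T_1,\dots,T_l),\qquad\mathcal G=E_0\times\R^l .
\]
Steps 1 and 2 are written at $v_0$, but they apply at every point of $\hat\Sigma$.

\step1{The tangent space.} Define
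\[
\hat X=\bigl\{(\varphi,\sigma)\in X\times\R^l;\ \ord_{T_i}(S\varphi+\sigma_iu_t)\ge n_i\hbox{ for all }i\bigr\}.
\]
By \eqref{unif}, this is a closed subspace. It is obtained by successively requiring $n_i$ leading coefficients to vanish at each $T_i$, so its codimension is at most $\sum n_i=\dim\mathcal G$.

The function $u_t$ has order exactly $n_i-1$ at $T_i$. Indeed, its order is at least $n_i-1$ by \eqref{ut}. By \eqref{lead} for $u-U$, the functions $r^{2-2n_i}u_t(rx,T_i+r^2t)$ converge in distributions to a nonzero multiple of $\partial_tP_{n_i}=n_iP_{n_i-1}$.

Let $(\varphi,\sigma)\in\hat X\cap\mathcal G$. The orders of $S\varphi$ at the $T_i$ add up to at least $\kappa$, while a nonzero element of $E_0$ changes sign at most $\kappa-1$ times. By Lemmas~\ref{finite} and \ref{drop}, $\varphi=0$, and then $\sigma=0$. Therefore
\begin{equation}\label{sum}
X\times\R^l=\hat X\oplus\mathcal G .
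\end{equation}
The projection of $\hat X$ to $X$ is $\{\varphi;\ \ord_{T_i}S\varphi\ge n_i-1\hbox{ for all }i\}$, which is the space described in the theorem.

\step2{Limits of secants.} Let $v_j=(u_0^j,\tau^j)$ and $\tilde v_j=(\tu_0^j,\tilde\tau^j)$ be distinct points of $\hat\Sigma$ tending to $v_0$. Put $d_j=\|v_j-\tilde v_j\|$. According to \eqref{sum}, write
\[
(\varphi_j,\sigma^j):=(v_j-\tilde v_j)/d_j=\xi_j+w_j,\qquad\xi_j\in\hat X,\quad w_j\in\mathcal G .
\]
We claim that $w_j\to0$. These sequences are bounded. After extraction, $w_j\to w$, $\sigma^j\to\sigma$, and $\varphi_j\to\varphi\in X$ locally uniformly. The estimate \eqref{unif} for $\xi_j$ passes to the limit by Lemma~\ref{linear}. So $(\varphi,\sigma)-w\in\hat X$.

Next, for each $i$, consider
\[
z_j(x,t)=d_j^{-1}\bigl[u^j(x,t+\tau_i^j)-\tu^j(x,t+\tilde\tau_i^j)\bigr].
\]
These functions are uniformly bounded by \eqref{contr} and \eqref{M}. They are admissible at $t=0$ with uniform constants by Lemma~\ref{adm}. They have order at least $n_i$, since both solutions differ from $U$ by $O(r^{2n_i})$ in $D_r$. By \eqref{unif}, $|z_j|\le Cr^{2n_i}$ in $D_r$, with $C$ independent of $j$. By Lemma~\ref{linear}, $z_j\to(S\varphi+\sigma_iu_t)(x,t+T_i)$ locally uniformly. Hence $(\varphi,\sigma)\in\hat X$. It follows that $w\in\hat X\cap\mathcal G=\{0\}$, which proves the claim.

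\step3{Conclusion.} Let $W=(E_1\oplus Y)\times\{0\}$, and decompose $v=v'+v''$ with $v'\in W$ and $v''\in\mathcal G$. By \eqref{sum}, $\hat X$ is the graph of a bounded linear map $B:W\to\mathcal G$. Step~2 says that
\begin{equation}\label{strict}
\|(v-\tilde v)''-B(v-\tilde v)'\|=o(\|v-\tilde v\|)\qquad\hbox{as }v,\tilde v\to v_0\hbox{ in }\hat\Sigma .
\end{equation}
In particular $\|v-\tilde v\|\le C\|v'-\tilde v'\|$ on $\hat\Sigma$ near $v_0$, so $v\mapsto v'$ is injective there.

In the chart of Theorem~\ref{thm2}, $\Sigma$ is the set where $Q_i=c_i(t-\tau_i)^{n_i}$ for all $i$, with $c_i\ne0$ and $\tau_i$ interior to $J_i$. So $\hat\Sigma$ is parametrized homeomorphically by $((c_i,\tau_i)_i,\pi\tu_0)$ in an open subset of $\R^{2l}\times Y$. The map $v\mapsto v'$ preserves the component in $Y$, and $\dim E_1=2l$. By \eqref{iod}, it is open near $v_0$.

Thus $\hat\Sigma$ is locally the graph of a Lipschitz map from an open subset of $W$ to $\mathcal G$. By \eqref{strict}, applied at each point, this map is strictly differentiable everywhere, hence of class $C^1$. Its component in $E_0$ describes $\Sigma$, and its component in $\R^l$ gives the times $\tau_i$.\qed

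\subsection{Proof of Corollary~\ref{cor}}
Let $n=\sum m_i$. We use the following result of \cite[Theorems 2.1(ii) and 4.1]{MS2}. There is $u_0\in\mathcal W$ whose solution is classical for $t<T$ and satisfies $u_x(0,t)\sim\ell(T-t)^{-n/(p-2)}$ with $\ell>0$. If $R=\infty$ and $n$ is even, one can also require that, for $t<T$ close to $T$, $u(\cdot,t)-U$ have exactly $n$ zeros in $(0,\infty)$, all simple and tending to $0$ as $t\to T$.

(i) The transition at $T$ has index $n$. Apply Theorem~\ref{thm2} with $\phi$ supported in $\{u_0>0\}$, so that the points of $u_0+E$ near $u_0$ belong to $\mathcal W$. Let $0<t_1<\dots<t_l$ be given. For small $\lambda>0$ there is $\tu_0\in u_0+E$, tending to $u_0$ as $\lambda\to0$, with
\[
Q(\tu_0)=c\prod_i(t-T-\lambda t_i)^{m_i},\qquad\hbox{where }Q(u_0)=c(t-T)^n .
\]
By \eqref{M} and the continuity of $\Theta$, $\tu$ has no transition in $(0,T-\eta]$ if $\lambda$ is small. This proves (i).

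(ii) Let $R=\infty$. Then $\tu$ is classical on $[0,T]$, so $\tu(\cdot,T)\in\mathcal W$. The rescaled solution $\lambda^{(\beta-1)/2}\tu(\sqrt\lambda\,x,T+\lambda t)$ has its first $l$ transitions at $t_1,\dots,t_l$.

If $n$ is even, the information on the zeros gives $u(\cdot,T)\le U$. By the comparison principle and the strong maximum principle, $u(\cdot,T+\eta)<U$ on $(0,\infty)$. Also $\Theta(T+\eta)<0$ by \eqref{rate}. Since $u$ is bounded, \eqref{contr} and Lemma~\ref{basic}(i) provide $a>0$ such that $\tu(\cdot,T+\eta)\le U_a$ for small $\lambda$. This inequality persists for all later times, so there is no further transition.\qed

\begin{thebibliography}{MS2}

\bibitem[An]{An} S. Angenent, The zero set of a solution of a parabolic equation, \emph{J. Reine Angew. Math.} 390 (1988), 79--96.

\bibitem[AS]{AS} A. Attouchi, Ph. Souplet, Gradient blow-up rates and sharp gradient estimates for diffusive Hamilton-Jacobi equations, \emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper 153.

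\bibitem[BD]{BD} G. Barles, F. Da Lio, On the generalized Dirichlet problem for viscous Hamilton-Jacobi equations, \emph{J. Math. Pures Appl.} 83 (2004), 53--75.

\bibitem[Ca]{Ca} L. Caffarelli, Interior a priori estimates for solutions of fully nonlinear equations, \emph{Ann. of Math.} 130 (1989), 189--213.

\bibitem[CRS]{CRS} C. Collot, P. Rapha\"el, J. Szeftel, On the stability of type I blow up for the energy super critical heat equation, \emph{Mem. Amer. Math. Soc.} 260 (2019).

\bibitem[CG]{CG} G. Conner, C. Grant, Asymptotics of blowup for a convection-diffusion equation with conservation, \emph{Differential Integral Equations} 9 (1996), 719--728.

\bibitem[DL]{DL} R. DeVore, G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem[GH]{GH} J.-S. Guo, B. Hu, Blowup rate estimates for the heat equation with a nonlinear gradient source term, \emph{Discrete Contin. Dyn. Syst.} 20 (2008), 927--937.

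\bibitem[He]{He} D. Henry, Some infinite-dimensional Morse-Smale systems defined by parabolic partial differential equations, \emph{J. Differential Equations} 59 (1985), 165--205.

\bibitem[HV]{HV} M. A. Herrero, J. J. L. Vel\'azquez, Generic behaviour of one-dimensional blow up patterns, \emph{Ann. Scuola Norm. Sup. Pisa} 19 (1992), 381--450.

\bibitem[KM]{KM} S. Karlin, J. McGregor, Coincidence probabilities, \emph{Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem[Li]{Li} G. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem[Ma]{Ma} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 29 (1982), 401--441.

\bibitem[MS1]{MS1} N. Mizoguchi, Ph. Souplet, Singularity formation and regularization at multiple times in the viscous Hamilton-Jacobi equation, \emph{Asymptot. Anal.} (2023); arXiv:2007.12114.

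\bibitem[MS2]{MS2} N. Mizoguchi, Ph. Souplet, Complete classification of gradient blow-up and recovery of boundary condition for the viscous Hamilton-Jacobi equation, arXiv:2110.12934.

\bibitem[PS]{PS} A. Porretta, Ph. Souplet, Blow-up and regularization rates, loss and recovery of boundary conditions for the superquadratic viscous Hamilton-Jacobi equation, \emph{J. Math. Pures Appl.} 133 (2020), 66--117.

\bibitem[QS]{QS} P. Quittner, Ph. Souplet, \emph{Superlinear Parabolic Problems}, second edition, Birkh\"auser, 2019.

\bibitem[ST]{ST} E. Saff, V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem[To]{To} L. Tornheim, On $n$-parameter families of functions and associated convex functions, \emph{Trans. Amer. Math. Soc.} 69 (1950), 457--467.

\end{thebibliography}

\end{document}
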